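\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbf P}
\newcommand{\bPi}{\mathbf\Pi}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\ints}{\int\!\frac{ds}{2\pi}\,}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Two-impurity strings four orders beyond the Penrose limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Callan, McLoughlin and Swanson obtained the $1/J$ correction to the plane-wave
energies of two-impurity strings in $AdS_5\times S^5$, exactly in
$\lambda'=\lambda/J^2$. We extend their result through order $1/J^4$, again
exactly in $\lambda'$, for every mode number and every level of the
supermultiplet. From order $1/J^2$ on, virtual particles that wind around the
string contribute, and the asymptotic Bethe ansatz is insufficient. Starting from
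the quantum spectral curve, we derive a functional equation that sums these
effects, and we solve it by quadratures. As a function of $(\Delta+J)/2$ the
energy has no correction at first or third order. The fourth-order term passes a
demanding test: continued to short strings, it reproduces the strong-coupling
expansion of the Konishi dimension through order $\lambda^{-7/4}$.
\end{abstract}

\section{Introduction}

A string with large angular momentum $J$ on $S^5$ sees a plane wave and has a free
spectrum \cite{BMN}. The curvature of $AdS_5\times S^5$ is restored by expanding
in $1/J$ at fixed $\lambda'=\lambda/J^2$, where $\lambda$ is the 't~Hooft
coupling. By quantizing the Green--Schwarz action, Callan, McLoughlin and Swanson
\cite{CMS} (see also \cite{Callan}) found that the 256 states with two
oscillators of mode numbers $\pm n$ have light-cone energies
\begin{equation}\label{cms}
E_L(n,J)=2\sqrt{1+\lambda'n^2}-\frac{\lambda'n^2}{J}
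\left[2+\frac{4-L}{\sqrt{1+\lambda'n^2}}\right]+\cO(J^{-2}),
\end{equation}
where $L=0,\dots,8$ is the level in the supermultiplet. The three-loop mismatch
between (\ref{cms}) and gauge theory is now understood as an effect of the order
of limits, encoded in the dressing phase of the Bethe ansatz
\cite{AFS,BT,HL,BHL,BES}.

Higher orders are harder, because at fixed $\lambda'$ the worldsheet has a finite
length in units of the particle mass. Wrapping corrections carry factors
$e^{-2\pi/\sqrt{\lambda'}}$ and are suppressed only by powers of $J$. They are
absent from the Bethe ansatz and Landau--Lifshitz calculations of the $1/J^2$ term
\cite{MTT}. The complete $1/J^2$ term can be assembled from the small-spin
expansion of the one-loop folded string \cite{GV} and the slope function
\cite{Basso}. The analogous construction of the $1/J^4$ term would need the terms
cubic in the spin at two loops and quadratic at three loops, at arbitrary
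$J/\sqrt\lambda$.

Much more is known about short strings \cite{GLSV,EGR}. Most recently, Drukker
\cite{Drukker} solved the quantum spectral curve (QSC) \cite{QSC1,QSC2} in a
systematic strong-coupling expansion, with $J$ fixed or of order $\lambda^{1/4}$.
In our variables that is an expansion around $\lambda'=\infty$. To our knowledge,
the $1/J^3$ and $1/J^4$ terms have not been obtained as exact functions of
$\lambda'$. We compute them here. The result is eqn.~(\ref{main}).

We take the QSC as the definition of the planar spectrum, and we use its known
asymptotic solution. The two-impurity state is identified, as usual, with the
solution that has the same zeros and parity as the asymptotic one. All expansions
are asymptotic series at fixed $n$ and $\lambda'$. The closest earlier calculation
is Gromov's summation of wrapping corrections at one string loop \cite{Gromov}.

In section 2 we reduce the QSC to a two-component system and evaluate the
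asymptotic Bethe equation. In section 3 we derive the functional equation that
includes wrapping, and in section 4 we expand it. Section 5 gives the spectrum.
Section 6 compares it with known results, and section 7 contains our conclusions.

\section{The spectral curve at large $J$: General considerations}

Supersymmetry gives $E_L(n,J)=E_4(n,J+2-L/2)$ \cite{Beisert,CMS}. It therefore
suffices to treat the level-four state dual to ${\rm tr}\,D^2Z^J$, of dimension
$\Delta=J+E_4$. We set
\begin{equation}
g=\frac{\sqrt\lambda}{4\pi},\qquad \gamma=\frac1{2g},\qquad
K=\frac{\Delta+J}{2},\qquad \ell=\gamma K,\qquad u=g\Big(x+\frac1x\Big),
\end{equation}
and expand in $\gamma$ at fixed $\ell$.

\subsection{Two-component form}

For this state the QSC reads \cite{QSC1,GLSV}
\begin{equation}\label{pmu}
\tilde P_a=-\mu_{ab}\chi^{bc}P_c,\qquad
\tilde\mu_{ab}-\mu_{ab}=P_a\tilde P_b-P_b\tilde P_a,\qquad
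\tilde\mu_{ab}(u)=\mu_{ab}(u+i).
\end{equation}
Here $\mu_{ab}$ and $\chi^{ab}$ are antisymmetric, $\mu_{14}=\mu_{23}$, and the
nonzero entries of $\chi$ are fixed by $\chi^{23}=-\chi^{14}=1$. The four $P_a$
have the single cut $[-2g,2g]$, and a tilde denotes continuation through it. At
large $u$, $P_1\sim u^{-J/2-1}$, $P_2\sim u^{-J/2}$, $P_3\sim u^{J/2-1}$,
$P_4\sim u^{J/2}$ and $\mu\equiv\mu_{12}\sim u^{\Delta-J}$.

Let $\bP=(P_1,P_2)^T$ and $\langle v,v'\rangle=v^T\epsilon v'=v_1v'_2-v_2v'_1$, and
define
\begin{equation}
\nu=\frac1\mu\begin{pmatrix}\mu_{13}&\mu_{14}\\ \mu_{14}&\mu_{24}\end{pmatrix},
\qquad \bPi=\frac{\tilde\bP}{\sqrt{\mu\tilde\mu}},\qquad
e^{f}=\frac{\tilde\mu}{\mu}.
\end{equation}
Then (\ref{pmu}) implies
\begin{gather}
e^{f/2}\bPi=\nu\epsilon\bP-(P_3,P_4)^T,\qquad
2\sinh\tfrac f2=\langle\bP,\bPi\rangle,\label{two1}\\
\nu(u+i)-\nu(u)=\bPi\bPi^T-\bP\bP^T/(\mu\tilde\mu).\label{two2}
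\end{gather}
To obtain (\ref{two2}), eliminate $P_3,P_4$ from the second equation of
(\ref{pmu}). This gives
$[\tilde\mu-\bP(\epsilon\tilde\bP)^T](\tilde\nu-\nu)
=\tilde\bP\tilde\bP^T/\mu-\bP\bP^T/\tilde\mu$, and the matrix in brackets has
eigenvalue $\tilde\mu$ on $\tilde\bP$ and $\mu$ on $\bP$.

The energy is read off from $f\simeq i(\Delta-J)/u$. The Bethe roots $\pm u_1$ are
defined by the zeros $\pm u_1+i/2$ of $\mu$, and we write
\begin{equation}
x^\pm=x(u_1\pm\tfrac i2)=a\,e^{\pm ip/2},\qquad
k=4g\sin\frac p2=\frac{2a}{a^2-1},\qquad \omega=\sqrt{1+k^2}.
\end{equation}
The matrix $\nu$ has poles only at these zeros, and near them the last term of
(\ref{two2}) is suppressed by $a^{-2J}$. The quantization condition is therefore
that $\bPi\bPi^T$ have opposite residues at $u_1\pm i/2$.

We will use the variables
\begin{equation}
z=\frac{x^2+1}{x^2-1},\qquad t=\frac{2ix}{x^2-1},\qquad
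\partial\equiv i\frac{d}{du}=\gamma t^3\frac{d}{dz},
\end{equation}
for which $t^2=1-z^2$, $\partial\log x=\gamma t$ and $\partial t=-\gamma zt^2$. The
region $|x|>1$ maps to ${\rm Re}\,z>0$. On the upper half of the unit circle
$z=-is$ and $t=\sqrt{1+s^2}$, with $s$ real and $ds=\gamma t^3du$. The Cauchy
transform
\begin{equation}
[\varphi]_+(z)=\int\frac{ds'}{2\pi}\,\frac{\varphi(s')}{z+is'}
\end{equation}
jumps by $\varphi$ across this line. We also define
\begin{equation}
A_\mp=\frac{\gamma k^2t}{\omega\mp z},\qquad A_0=\gamma\omega t,\qquad
\kappa=A_-+A_+=\frac{2\gamma\omega k^2t}{k^2+t^2},\qquad
f_3=\frac{A_-^3+A_+^3}{12},
\end{equation}
and note that $\partial A_\mp=\pm A_\mp(A_0-A_\mp)$.

\subsection{The asymptotic solution}

Without wrapping the solution is known \cite{QSC2}. For two impurities it is, up
to normalization,
\begin{gather}
f_0=2\,{\rm artanh}\tfrac{A_-}2+2\,{\rm artanh}\tfrac{A_+}2=\kappa+f_3+\cO(\gamma^5),
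\qquad P_1=x^{-J/2-1}\sigma(x),\nn\\
P_1\Pi_1=\big[Q(u+\tfrac i2)Q(u-\tfrac i2)\big]^{-1/2},\quad
r\equiv\frac{P_2}{P_1}=a^2x+\frac1x,\quad
\rho\equiv\frac{\Pi_2}{\Pi_1}=x+\frac{a^2}x,\label{asym}
\end{gather}
where $Q=u^2-u_1^2$. The dressing function is
$\log\sigma=2\sum c_{RS}\,q_R/(Sx^S)$, with $q_R=(2/R)a^{-R}\sin(Rp/2)$. Here and
below the sum runs over odd $R>0$ and even $S>0$. At strong coupling
\cite{BHL,BES},
\begin{equation}\label{crs}
c_{RS}=g(\delta_{S,R+1}-\delta_{R,S+1})-\frac{2RS}{\pi(S^2-R^2)}
+\frac{{\rm sgn}(S-R)RS}{24g}-\frac{\zeta_3RS(S^2-R^2)}{32\pi^3g^2}+\cO(g^{-3}).
\end{equation}
The residue condition becomes the usual Bethe equation $\Phi_0=2\pi n$, where
\begin{equation}
\Phi_0=(J+2)p-2\arctan\frac{\tan(p/2)}{\omega}+4\sum c_{RS}\,q_Rq_S .
\end{equation}

The first term of (\ref{crs}) gives
$\log\sigma=-\log(1-a^{-2}x^{-2})+\cO(\gamma^2)$. With this term alone $\Phi_0$
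equals \cite{AFS}
\begin{equation*}
Jp+2\arctan\frac{\tan\frac p2}{\omega}
-2\omega\cot\frac p2\,\log\Big(1-\frac{k^2}{\omega^2}\sin^2\frac p2\Big)
=Jp+\gamma k\omega+\frac{\gamma^3k^3}{24\omega^3}+\cO(\gamma^5).
\end{equation*}
The third and fourth terms require the sums
\begin{equation*}
\sum{\rm sgn}(S-R)\frac{RS}{a^{R+S}}=\frac{k^3(1+\omega^2)}{8\omega^3},\qquad
\sum\frac{RS(S^2-R^2)}{a^{R+S}}=\frac34k^3\omega .
\end{equation*}
Since $p=\gamma k+\gamma^3k^3/24+\dots$, these three terms together give
\begin{equation}\label{phi0}
(J+\omega)\,p-\frac{3\zeta_3}{8\pi^3}\gamma^4k^5\omega+\cO(\gamma^5).
\end{equation}
Finally, $f_0=4\sum_Rq_R\sin R\vartheta$ at $x=e^{i\vartheta}$. Expanding this in
$\cos S\vartheta$ on $(0,\pi)$ shows that the second term of (\ref{crs})
contributes exactly $[f_0/2]_+$ to $\log\sigma$, up to a constant. A representation
of this type was found in \cite{GVi}.

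\section{Wrapping to all orders in $1/J$}

\subsection{The functional equation}

Continue $\mu_{ab}$ from $0<{\rm Im}\,u<1$ through its cuts into the vertical strip
$|{\rm Re}\,u|<2g$. There it is analytic and $i$-periodic. As observed in
\cite{EGR}, it is then constant up to terms of order
$e^{-2\pi(2g-|{\rm Re}\,u|)}$. By rescaling $\bP$ and adding multiples of $P_1,P_2$
to $P_3,P_4$, we set these constant values to $\mu=1$ and $\nu=0$.
Eqn.~(\ref{two1}) then gives $-(P_3,P_4)^T=\bP(1/x)\equiv\check\bP$. This holds at
every height in the strip, because $P_3$ and $P_4$ have no further cuts.

Now return to the sheet with short cuts and take ${\rm Im}\,u\sim g^\delta$, with
$0<\delta<1$. The last term of (\ref{two2}) is suppressed by $|x|^{-2J}$, which is
smaller than any power of $\gamma$. The first term is proportional to $x^J$, so it
decreases by a factor $e^{-\ell t}$ with each step downward. Hence, to all orders,
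\begin{equation}
\nu=N\equiv\sum_{m\ge1}(\bPi\bPi^T)(u-im),
\end{equation}
and (\ref{two1}) becomes
\begin{equation}\label{master}
\bP(1/x)=e^{f/2}\,\bPi(u)+\sum_{m\ge1}\bPi(u-im)\,
\big\langle\bP(u),\bPi(u-im)\big\rangle .
\end{equation}

The same decrease controls the cuts of $\nu$, $\bPi$ and $f$ at ${\rm Im}\,u=m$.
They are inherited from the real axis through (\ref{two2}), so their relative
discontinuities decay like $e^{-m\ell t}$. Outside a thin layer around $[-2g,2g]$
they can be ignored. From now on $\bPi$ and $f$ denote these outer functions,
continued to the unit circle order by order in $\gamma$. Eqn.~(\ref{master}) holds
on the upper half of the circle, and parity gives the lower half. Dropping the sum
returns the equation obeyed by (\ref{asym}).

\subsection{The energy}

Inside the strip, $u\to-u$ acts as $x\to-1/x$, that is, as $s\to-s$ at fixed $t$.
Parity gives $\bP(-u)=c_0\tau_3\check\bP(u)$, with $c_0$ a constant and
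$\tau_3={\rm diag}(1,-1)$. Define $\bar\bPi(u)=c_0\tau_3\bPi(-u)$,
$\bar f(u)=f(-u)$, and
\begin{equation}
\hat N=\epsilon\sum_{m\ge1}(\bar\bPi\bar\bPi^T)(u+im)\,\epsilon^T,\qquad
\mathcal R(u+\tfrac i2)=\det\big(1-N(u+i)\hat N(u)\big).
\end{equation}
With $v=\epsilon\bP$ and $\hat v=\check\bP$, eqn.~(\ref{master}) and its
reflection read
\begin{align*}
e^{f/2}\bPi&=\hat v+Nv, & e^{f}&=1-v^T\hat v-v^TNv,\\
e^{\bar f/2}\epsilon\bar\bPi&=v+\hat N\hat v, &
e^{\bar f}&=1-v^T\hat v-\hat v^T\hat N\hat v .
\end{align*}
Let $W=(1-N\hat N)^{-1}$. Because $N(u+i)-N(u)=\bPi\bPi^T$ has rank one,
\begin{equation*}
e^f\,\mathcal R(u+\tfrac i2)\det W
=1+v^T\hat v-2v^TW\hat v-v^TWNv-\hat v^T\hat NW\hat v .
\end{equation*}
The right side is invariant under $(v,N)\leftrightarrow(\hat v,\hat N)$, so it also
equals $e^{\bar f}\,\mathcal R(u-\frac i2)\det W$. Therefore
\begin{equation}\label{ff}
f-\bar f=\log\mathcal R(u-\tfrac i2)-\log\mathcal R(u+\tfrac i2).
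\end{equation}

The correction $\delta f=f-f_0$ is odd in $x$, has no singularities for $|x|>1$,
and is bounded at $x=\pm1$. Thus $\delta f/t$ is analytic for ${\rm Re}\,z>0$ and
decays at large $z$. Since $\bar f_0=f_0$, we get $\delta f=t\,[(f-\bar f)/t]_+$.
At $z\to1$ we have $f\simeq\gamma t(\Delta-J)$. Using (\ref{ff}) and shifting the
contour, we find
\begin{equation}\label{energy}
\Delta-J=2\omega+\delta E,\qquad
\delta E=\int\frac{du}{2\pi}\big[z(u+\tfrac i2)-z(u-\tfrac i2)\big]\log\mathcal R(u).
\end{equation}
There are no endpoint terms, because $\log\mathcal R$ decays like $e^{-\ell t}$.

\subsection{The quantization condition}

Define $X=P_1(1/x)/\Pi_1(x)$. For the asymptotic solution $X\propto e^{f_0/2}$. The
ratios of $\Pi_1$ and $P_1$ to their asymptotic forms, taken at the exact root, are
even in $x$ and have no zeros or poles for $|x|>1$. Splitting $\log X-f_0/2$ into
parts analytic on the two sides of the circle, we find that $\log\Pi_1$ is
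corrected by $-[\log X-f_0/2]_+$. The second term cancels the contribution
$[f_0/2]_+$ to $\log\sigma$.

This argument treats $\mu$ as constant, which fails for $|u\mp2g|\lesssim1$.
Wrapping is exponentially small in $\sqrt g$ there, and $\sigma$ already accounts
for the variation of $\mu$ due to $f_0$. Only the variation due to $\delta f$ has
been omitted. We will see that $\delta f=\cO(\gamma^3)$ and that it vanishes at
$x=\pm1$. The omitted variation is thus $\cO(\gamma^{7/2})$, on arcs of length
$\cO(\gamma^{1/2})$. It changes $\log\Pi_1$ by $\cO(\gamma^4)$, and the difference
of $\log\Pi_1$ between $x^+$ and $x^-$ by $\cO(\gamma^5)$.

We now impose the residue condition, using (\ref{phi0}) and
$z(x^\pm)=(\omega\pm i\tan\frac p2)/(1\pm i\omega\tan\frac p2)$:
\begin{equation}\label{bethe}
(J+\omega)p=2\pi n+\frac{3\zeta_3}{8\pi^3}\gamma^4k^5\omega
+2k^2\sin p\ints\frac{\log X}{(\omega-z)^2(1-A_-^2/4)}+\cO(\gamma^5).
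\end{equation}

\section{Curvature corrections through fourth order}

The sums over $m$ produce the functions
\begin{equation}
b_0=\tfrac12\coth\tfrac{\ell t}2,\qquad b_j=\sum_{m\ge1}m^je^{-m\ell t}\quad(j\ge1),
\end{equation}
which obey $b_0^2=b_1+\frac14$, $2b_0b_1=b_2$, $b_3=b_1+6b_1^2$ and
$\partial b_j=-\ell(\partial t)b_{j+1}$. At leading order $\log X=\kappa b_0$ and
$\log\mathcal R=-\kappa^2b_1$. It follows that
\begin{gather}
\delta f=\gamma t\,\delta E+\partial[\kappa^2b_1]_++\cO(\gamma^4),\nn\\
w\equiv\partial\log\Pi_1^2=\ell t+A_0-2A_-+\delta w+\cO(\gamma^3),\qquad
\delta w=-2\partial[\kappa b_0]_+ ,\label{w}
\end{gather}
where we used $\ell=\gamma(J+\omega)+\cO(\gamma^3)$. On the circle, the parts of
$\delta f$ and $\delta w$ that are odd in $s$ are $\frac12\partial(\kappa^2b_1)$
and $-\partial(\kappa b_0)$. The even parts are the finite-part integrals
\begin{equation}\label{even}
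\delta f_e=\gamma t\,\delta E+\gamma t^3\!\int\!\frac{ds'}{2\pi}
\frac{(\kappa^2b_1)(s')}{(s-s')^2},\qquad
\delta w_e=-2\gamma t^3\!\int\!\frac{ds'}{2\pi}\frac{(\kappa b_0)(s')}{(s-s')^2}.
\end{equation}

The ratio of the two components of (\ref{master}) gives
$r(1/x)-\rho=-\kappa b_1\partial\rho+\cO(\gamma^3)$, and the residue condition gives
$\rho(x^+)=\rho(x^-)$. So $r$ and $\rho$ keep the form (\ref{asym}) up to
$\cO(\gamma^2)$. To the accuracy we need,
\begin{equation}\label{alpha}
\alpha_1\equiv\frac{\partial\rho}{\rho-r}=-\frac{\gamma t}2(\omega-z),\qquad
\alpha_2\equiv\frac{\partial^2\rho}{\rho-r}=\frac{\gamma^2t^4}2 .
\end{equation}

\subsection{Expanding the quantization condition}

Through $\cO(\gamma^3)$ the first component of (\ref{master}) is
\begin{equation*}
X=e^{f/2}+2\sinh\tfrac f2\sum_{m\ge1}
e^{-mw+\frac{m^2}2\partial w-\frac{m^3}6\partial^2w}
\big(1-m\alpha_1+\tfrac{m^2}2\alpha_2\big).
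\end{equation*}
Set $c_1=A_0-2A_-+\alpha_1$ and
$c_2=c_1^2+\partial c_1-\frac14\gamma^2t^2(k^2+t^2)$. Performing the sum and taking
the logarithm gives
\begin{align}
\log X={}&\kappa b_0-\kappa\big[(c_1+\tfrac\kappa2)b_1+\tfrac12\partial b_1\big]
+(f_3+\delta f)b_0-\kappa b_1\delta w+\tfrac{\kappa^2}{12}\partial b_0\nn\\
&+\kappa\Big[\big(\tfrac{c_2}2+\tfrac{\kappa c_1}2+\tfrac{\kappa^2}6\big)b_2
+\big(\tfrac{c_1}2+\tfrac\kappa6\big)\partial b_2+\tfrac18\partial^2b_2
-\tfrac{\ell\,\partial^2t}{24}b_3\Big]+\cO(\gamma^4).\label{logX}
\end{align}
The odd parts of $\delta f$ and $\delta w$ contribute
$\kappa(\partial\kappa)b_2+\kappa^2(\frac13\partial b_2-\frac1{12}\partial b_0)$ to
this expression.

We insert (\ref{logX}) in (\ref{bethe}) and integrate by parts. With the weight
$\kappa\,ds/(\omega-z)^2$, the adjoint of $\partial$ is
$-\partial-2A_0+3A_--A_+$. The first bracket in (\ref{logX}) then reduces to
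$\frac12\gamma t(z-\omega)b_1$ and contributes $-\frac12p\,\delta E$ to the right
side of (\ref{bethe}). This converts $J+\omega$ into $K$, and we obtain
\begin{align}
Kp=2\pi n+\frac{3\zeta_3}{8\pi^3}\gamma^4k^5\omega
+\ints\frac{2\gamma k^3}{(\omega-z)^2}\Big\{&
\Big[\kappa+f_3+\frac{\kappa A_-^2}4-\frac{\kappa\gamma^2k^2}8+\delta f_e\Big]b_0\nn\\
&-\kappa\,\delta w_eb_1+\kappa Cb_2-\frac{\kappa\ell\,\partial^2t}{24}b_3\Big\}
+\cO(\gamma^5),\label{Q}
\end{align}
where
\begin{equation}
C=\tfrac23A_-^2+\tfrac7{12}A_-A_++\tfrac5{12}A_+^2-\tfrac38A_0(A_-+3A_+)
-\tfrac14\gamma^2t^2z(2\omega-z).
\end{equation}
The error estimate uses the fact, shown next, that $\delta E$ has no $\gamma^3$
term.

\subsection{Expanding the energy}

Both $N$ and $\hat N$ have rank one up to relative $\cO(\gamma^2)$, so
$\mathcal R=1-{\rm tr}\,N\hat N$ to our accuracy. Define
$T_m=\langle\bar\bPi(u+\frac{im}2),\bPi(u-\frac{im}2)\rangle$. The trace consists of
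$m$ shifted copies of each $T_m^2$, and the shifts telescope in (\ref{energy}):
\begin{equation}\label{dE1}
\delta E=-\ints\Big\{\sum_{m\ge1}m\Big[1-\frac{m^2}8\gamma^2t^2(t^2-4z^2)\Big]T_m^2
+\frac12\kappa^4b_1^2\Big\}+\cO(\gamma^5).
\end{equation}
The reflection of (\ref{master}) gives $\bar\Pi_1=P_1/X(-u)$ and
$\bar\Pi_2/\bar\Pi_1=r-\kappa b_1\partial r$. Hence
\begin{equation*}
T_0=2\sinh\tfrac f2\,\big[1-\tfrac12\gamma t(\omega+z)\kappa b_1\big]/X(-u),
\end{equation*}
in which the terms odd in $s$ cancel. The dependence on $m$ follows by Taylor
expansion from (\ref{w}) and (\ref{alpha}):
\begin{align*}
\log\frac{T_m}\kappa={}&-\kappa b_0+\frac{\kappa^2}{24}-\frac{\kappa^2b_1}2
+\frac{f_3+\delta f_e}\kappa-\frac m2(\ell t-\kappa+\delta w_e)\\
&+\frac{m^2}8\big(\gamma^2t^4+A_-^2+A_+^2-A_0\kappa-A_0^2\big)
-\frac{m^3}{48}\ell\,\partial^2t+\cO(\gamma^3).
\end{align*}
The third-order term of (\ref{dE1}) is proportional to $b_2-2b_0b_1$ and vanishes.
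What remains is
\begin{equation}\label{E}
\delta E=-\ints\Big\{\kappa(\kappa+2f_3+2\delta f_e)b_1-\kappa^2\delta w_eb_2
+\kappa^2C'b_3-\frac{\kappa^2\ell\,\partial^2t}{24}b_4\Big\}+\cO(\gamma^5),
\end{equation}
with
\begin{equation}
C'=\tfrac1{12}\kappa^2+\tfrac14\big(A_-^2+A_+^2-A_0\kappa-A_0^2\big)
+\tfrac18\gamma^2t^2(t^2+4z^2).
\end{equation}
At fixed $\ell$, eqns.~(\ref{Q}) and (\ref{E}) contain only even powers of $\gamma$
to this order.

\section{Perturbative analysis of the two-impurity spectrum}

We solve (\ref{Q}) at fixed $K$. Define
\begin{equation}
\eta=\frac{K^2}{\lambda n^2},\qquad \Omega=\sqrt{1+\eta},\qquad \Lambda=2\pi n .
\end{equation}
At leading order $k=k_0=\eta^{-1/2}$. From now on we measure $t,s,z$ and energies
in units of $k_0$, and strip off powers of the expansion parameter
$\gamma^2k_0^4=\Lambda^2/(\eta K^2)$. Then $\ell t\to\Lambda t$,
$\omega\to\Omega$, and
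\begin{equation}
s=\sqrt{t^2-\eta},\qquad d\equiv\frac1{1+t^2},\qquad \kappa=2\Omega\,t\,d .
\end{equation}
Two identities do most of the work:
\begin{equation}\label{ids}
\frac2\Omega\,{\rm Re}\,\frac1{(\Omega-z)^2}=\cD_1\kappa,\qquad
b_{j+1}=-\frac{\partial_tb_j}\Lambda,\qquad\text{where}\quad
\cD_j=\partial_t+\frac{j\eta}{\Omega^2t}.
\end{equation}
Here Re denotes the part even in $s$. The integrands in (\ref{Q}) and (\ref{E}) are
even in $t$ and regular at $t=0$. We may therefore move the contour to a line just
above the real $t$ axis, on which $s\simeq t$ at large $|t|$. After integration by
parts, every single integral takes the form
\begin{equation}\label{Sdef}
\cS[\varphi]=\frac n2\int_{\mathbb R+i\varepsilon}dt\,\coth(\pi nt)\,\varphi(t),
\qquad 0<\varepsilon<\frac1n .
\end{equation}
Its poles at $t=im/n$ correspond to the plane-wave modes.

\subsection{Evaluating the second-order shift}

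Write (\ref{Q}) at second order as $k+\xi(k)=k_0$. The energy shift is
$\mathcal E(k)=-2k\xi/\omega+\delta E$. By (\ref{ids}),
\begin{equation*}
\mathcal E=-\frac\eta{12\Omega}+\frac1\Lambda\ints\cD_2(\kappa^2b_0)
\equiv\frac{\eta\,G_2}{\Lambda^2},
\end{equation*}
and one integration by parts gives
\begin{equation}\label{G2}
G_2=-\frac{\Lambda^2}{12\Omega}
+4\,\cS\Big[t^2d^2\Big(\frac{\Omega^2}{s^3}+\frac2s\Big)\Big].
\end{equation}
We close the contour in the upper half-plane. Part of the residue at the triple
pole $t=i$ cancels the first term. With $y_m=m/n$ the result is
\begin{equation}\label{G2sum}
G_2=\frac{13-4\eta+\eta^2}{4\Omega^5}
-4\sum_{m\ge1,\ m\ne n}\frac{y_m^2\,(2y_m^2+\eta-1)}{(y_m^2-1)^2(y_m^2+\eta)^{3/2}} .
\end{equation}

\subsection{Evaluating the fourth-order shift}

We write the fourth-order shift as $\eta G_4/\Lambda^4$, with
\begin{equation}\label{G4}
G_4=6n^3\zeta_3+G_a+G_b+G_c+G_d .
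\end{equation}
The first term comes from the explicit $\zeta_3$ in (\ref{Q}). We take the other
four in turn.

The local terms containing $b_0$ and $b_1$ give
\begin{equation*}
\eta G_a=\Lambda^2\cS\Big[\frac{4t}{\Omega s}\,{\rm Re}\,
\frac{f_3+\kappa A_-^2/4-\eta\kappa/8}{(\Omega-z)^2}
-\partial_t\frac{2t\kappa f_3}s\Big].
\end{equation*}
The local terms containing $b_2$, $b_3$ and $b_4$ give
\begin{equation*}
\eta G_b=\cS\Big[\partial_t^2\Big(\frac{4t\kappa}{\Omega s}\,{\rm Re}\,
\frac C{(\Omega-z)^2}\Big)
-\partial_t^3\Big(\frac{t\kappa^2C'}s
+\kappa^2\,\cD_{-2}\frac{t^4(3t^2-2\eta)}{24s}\Big)\Big].
\end{equation*}
The real parts are polynomials in $d$, since $(\Omega-z)^{-1}$ and
$(\Omega+z)^{-1}$ have sum $2\Omega d$ and product $d$. Both integrands turn out to
be divisible by $\eta$:
\begin{align}
G_a&=\frac{\Lambda^2}3\,\cS\Big[\frac{2\Omega^2t^4d^3(4\Omega^2d-3)}{s^3}
+\frac{t^2d^2\big(12d-9+\Omega^2(26d-32d^2)\big)}s\Big],\label{Ga}\\
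G_b&=\cS\Big[\partial_t^2\Big(t^4d^2\Big\{\frac{B_1}s+\frac{B_3}{s^3}
-\frac{\eta^2\Omega^2}{2s^5}\Big\}\Big)\Big],\label{Gb}
\end{align}
where
\begin{align*}
B_1&=\tfrac{64}3\Omega^2d^2-\big(14+\tfrac{26}3\eta\big)d+3,\\
B_3&=\tfrac{16}3\Omega^4d^2-\tfrac43\Omega^2(3+\eta)d-\tfrac16(2+\eta)(3+\eta).
\end{align*}

Next are the terms containing $\delta f_e$ and $\delta w_e$. With $h_0=\kappa b_0$
and $h_1=\kappa^2b_1$, eqn.~(\ref{ids}) combines them into
\begin{equation}\label{NL}
\frac{\eta G_c}{\Lambda^4}=\frac1\Lambda\ints
\big(2\,\delta f_e\,\cD_1h_0-\delta w_e\,\cD_2h_1\big).
\end{equation}
By (\ref{even}) this is a double integral. At fixed $t$ and $t'$ its kernel obeys
\begin{equation}
\frac{\partial}{\partial\eta}\,\frac1{ss'(s-s')^2}=\frac1{2s^3s'^3},
\end{equation}
so it equals the kernel at $\eta=0$ plus an integral of factorized terms.

Let $I_j(\eta)=\int\frac{dt}{2\pi}\,th_j/s$, with the $h_j$ held fixed when $\eta$
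is varied, and note that
$\int\frac{dt}{2\pi}\,t^4s^{-3}\partial_th_j=-I_j+4\eta I_j'+4\eta^2I_j''$.
In units of $2/\Lambda$, the three parts of (\ref{NL}) are
\begin{align*}
\text{the term }t\,\delta E:&\quad I_1\big(I_0/\Omega^2-2\eta I_0'\big),\\
\text{the kernel at }\eta=0:&\quad -I_0(0)I_1(0)/\Omega^2+4\eta\Omega M_n/\Lambda^3,\\
\text{the remainder}:&\quad \big[4\eta^2I_0'I_1'-I_0I_1\big]_0^\eta
+\frac\eta{\Omega^2}\int_0^\eta\! d\eta'\,\big(I_0I_1'+2I_0'I_1+6\eta'I_0'I_1'\big).
\end{align*}
Here $M_n$ is a number, given by the finite-part integral
\begin{equation}\label{Mn}
M_n=\frac{\pi n^3}2\iint_{\mathbb R^2}dt\,dt'\,\frac{2tt'+t'^2}{(t-t')^2}\,
\frac{t\coth\pi nt}{1+t^2}\,\frac{t'^2}{(1+t'^2)^2\sinh^2\pi nt'} .
\end{equation}
The integral $I_0$ needs a cutoff at large $t$. It drops out of the sum, together
with the associated boundary terms, and we are left with
\begin{gather}
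G_c=16\Omega^3U\,(2\eta V'-V)
+8\Omega\Big(M_n+\int_0^\eta d\eta'\,U(\eta')\big[V(\eta')+6\eta'V'(\eta')\big]\Big),
\label{Gc}\\
U(\eta)=\cS\big[t^2d/s^3\big],\qquad V(\eta)=\cS\big[\partial_t(t^3d^2/s)\big].\nn
\end{gather}

Finally, iterating the second-order equation gives
$-\xi\,\partial_k\mathcal E-\eta\xi^2/\Omega^3$, and the term $3\gamma^5k^5/640$ in
$p$ gives $-3\eta^2/(320\Omega)$. Writing $\xi=-\Omega Y/(2\Lambda^2)$ and
$\partial_k\mathcal E=\eta Z/\Lambda^2$, we have
\begin{gather}
G_d=\frac{\Omega YZ}2-\frac{Y^2}{4\Omega}-\frac{3\eta\Lambda^4}{320\,\Omega},
\qquad Y=\eta G_2+4\Omega^2V,\label{Gd}\\
Z=-\frac{\Lambda^2}{12}\Big(\frac4\Omega-\frac1{\Omega^3}\Big)
+\cS\Big[16t^4d^3\Big(\frac{\Omega^2}{s^3}+\frac2s\Big)+\frac{8t^2d^2}{s^3}\Big].\nn
\end{gather}

\subsection{The full supermultiplet}

Restoring units and the level $L$, we find that for every $n\ge1$ and every
$\lambda'>0$ the two-impurity energies are
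\begin{equation}\label{main}
\boxed{\begin{gathered}
E_L(n,J)=2\sqrt{1+\frac1\eta}+\frac{G_2(\eta)}{\eta^{1/2}K^2}
+\frac{G_4(\eta)}{\eta^{3/2}K^4}+\cO(K^{-5}),\\
K=J+2-\frac L2+\frac{E_L}2,\qquad \eta=\frac{K^2}{\lambda n^2}.
\end{gathered}}
\end{equation}
The function $G_2$ is given in (\ref{G2sum}), and $G_4$ in (\ref{G4}),
(\ref{Ga}), (\ref{Gb}), (\ref{Gc}) and (\ref{Gd}). If $\mathcal F(K)$ denotes the
right side at fixed $\lambda$, Lagrange inversion makes the result explicit:
\begin{equation}
E_L(n,J)=\sum_{m=0}^4\frac{1}{2^m(m+1)!}\,
\frac{d^m\mathcal F^{m+1}}{dK^m}\bigg|_{K=J+2-L/2}+\cO(J^{-5}).
\end{equation}

\section{Comparisons with string and gauge theory results}

\subsection{Orders $1/J$ and $1/J^2$}

In this subsection and the next, let $k^2=\lambda'n^2$, $\omega=\sqrt{1+k^2}$ and
$\beta=\omega+2-L/2$. The first terms of (\ref{main}) are
\begin{equation}\label{second}
E_L=2\omega-\frac{2k^2\beta}{\omega J}
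+\frac1{J^2}\Big[\frac{k^2(3+2k^2)\beta^2}{\omega^3}+\frac{2k^4\beta}{\omega^2}
+k\,G_2(k^{-2})\Big]+\cO(J^{-3}).
\end{equation}
The $1/J$ term is that of (\ref{cms}).

At $L=4$, the $1/J^2$ term can be compared with the folded string of spin $S=2$.
The classical $S^3$ term and the one-loop $S^2$ term are given in eqns.~(2.2) and
(2.4) of \cite{GV}, and the two-loop term linear in $S$ follows from \cite{Basso}.
The one-loop term contains the same mode sum as (\ref{G2sum}). The remaining parts
of the three terms are, in that order,
\begin{equation*}
\Big[\frac{2k^2(1+2k^2)}\omega-\frac{k^2(1+3k^2)}{2\omega^5}\Big]
+\frac{k^2(3+11k^2+17k^4)}{4\omega^5}+\frac{k^2(4-k^2)}{4\omega^5}.
\end{equation*}
Their sum is $k^2(3+4k^2)/\omega+k^2(1-4k^2+13k^4)/(4\omega^5)$, in agreement with
(\ref{second}).

\subsection{Small $\lambda'$}

At first order in $\lambda'$, eqn.~(\ref{Q}) reduces to $(J+1)p=2\pi n$. We thus
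recover the one-loop anomalous dimension $(\lambda/\pi^2)\sin^2\frac{\pi n}{J+1}$
\cite{Beisert} through relative order $1/J^4$.

The order of limits matters at successively lower orders in $\lambda'$. The
mismatch found in \cite{CMS} is of order $\lambda'^3/J$. In the next three orders,
the leading differences between (\ref{main}) and perturbative gauge theory
\cite{BKS} are
\begin{equation}
\frac83\,\frac{n^6\lambda'^{5/2}}{J^2},\qquad
-\frac{2\pi^2}3\,\frac{n^6\lambda'^2}{J^3},\qquad
6\zeta_3\,\frac{n^6\lambda'^{3/2}}{J^4}.
\end{equation}
These are the successive terms of the single coefficient $c_{12}(g)$ in
(\ref{crs}), as the interpolation proposed in \cite{BT} requires. Wrapping begins
with $-8\pi n^4\lambda'^{5/4}e^{-2\pi/\sqrt{\lambda'}}/J^2$.

\subsection{The Konishi multiplet}

At small $\eta$ all winding numbers contribute, which makes this limit a test of
every part of $G_4$. For $n=1$ the formulas of appendix A give
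\begin{align}
G_2={}&1-\big(\tfrac32+6\zeta_3\big)\eta
+\big(\tfrac{15}8+6\zeta_3+\tfrac{15}2\zeta_5\big)\eta^2
-\big(\tfrac{35}{16}+\tfrac{25}4\zeta_3+\tfrac{15}2\zeta_5+\tfrac{35}4\zeta_7\big)\eta^3
+\dots,\nn\\
G_4={}&\tfrac34\eta+\big(\tfrac38+\tfrac{15}2\zeta_5\big)\eta^2
-\big(\tfrac{115}{32}+\tfrac{25}2\zeta_3+36\zeta_3^2+95\zeta_5
+\tfrac{175}8\zeta_7\big)\eta^3+\dots\label{series}
\end{align}
The coefficients in the expansion of $\Delta^2-J^2=2KE_4$ then have poles at
$\eta=0$. All of these poles cancel when $\eta$ is traded for
$y=(\Delta^2+J^2)/(2\lambda)=\eta+E_4^2/(4\lambda)$:
\begin{align}
\Delta^2-J^2={}&4\sqrt{\lambda(1+y)}
-\lambda^{-1/2}\Big[4+12\zeta_3-(4+12\zeta_3+15\zeta_5)y\nn\\
&\hspace{3.6cm}+\big(\tfrac92+\tfrac{25}2\zeta_3+15\zeta_5+\tfrac{35}2\zeta_7\big)y^2
+\cO(y^3)\Big]\nn\\
&-\lambda^{-3/2}\Big[6+24\zeta_3+72\zeta_3^2+190\zeta_5+\tfrac{35}4\zeta_7+\cO(y)\Big]
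+\cO(\lambda^{-2}).
\end{align}
If the omitted orders are also regular at $y=0$, we may set $J=2$ and solve for
$\Delta$:
\begin{align}
\Delta={}&2\lambda^{1/4}+2\lambda^{-1/4}+\big(\tfrac12-3\zeta_3\big)\lambda^{-3/4}
+\big(\tfrac12+6\zeta_3+\tfrac{15}2\zeta_5\big)\lambda^{-5/4}\nn\\
&-\big(\tfrac{27}{16}-\tfrac14\zeta_3+\tfrac{81}4\zeta_3^2+40\zeta_5
+\tfrac{315}{16}\zeta_7\big)\lambda^{-7/4}+\dots
\end{align}
This is the known expansion for the Konishi multiplet, eqns.~(1.1) and (1.2) of
\cite{EGR}, where the dimension $\Delta-2$ of the primary is quoted. No
short-string data entered our derivation. The regularity assumption is used only in
this comparison.

\section{Discussion and conclusions}

We have extended the two-impurity spectrum of \cite{CMS} from order $1/J$ to order
$1/J^4$, keeping the exact dependence on $\lambda'$ and $n$. The $1/J^2$ term
confirms what can be inferred from semiclassical results. The $1/J^3$ term contains
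no new function, since it follows from lower orders once the energy is expressed
through $K$. The $1/J^4$ term is the first to contain the interaction of virtual
particles of different momenta, through (\ref{NL}).

The variable $K$ is the string length in the uniform light-cone gauge of
\cite{FPZ}. It changes sign under the formal exchange of $AdS_5$ and $S^5$,
$\Delta\leftrightarrow-J$ and $\sqrt\lambda\to-\sqrt\lambda$ \cite{BecT}, which
maps level four to itself. This suggests that all odd orders are absent from
(\ref{main}), so that the error is really $\cO(K^{-6})$. We have established their
absence only at first and third order.

Our derivation rests on the QSC, so (\ref{main}) is a prediction for a direct
quantization of the worldsheet theory. For $n\ge2$ the expansion is not uniform as
$\eta\to0$, where two-impurity states mix with others of the same flat-space mass
\cite{GV,EGR,Drukker}. The appendices of \cite{Drukker} contain higher orders,
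large-twist limits and all-order results at spin two. We have not compared with
these, and they should provide further tests. Since the derivation of
(\ref{master}) does not use the number of impurities, the same method applies to
other parity-symmetric states of the $sl(2)$ sector.

\appendix
\section{Sums for $n=1$}

After expansion in $\eta$, each integrand is an odd rational function of $t$ with
poles at $0$ and $\pm i$. By partial fractions, all the integrals follow from
\begin{equation}
\cS\big[t^{-2j-1}\big]=(-1)^j\zeta_{2j+1},\qquad
\cS\Big[\frac1{t(t^2+z^2)}\Big]=\frac{\Psi(z)+\frac12}{z^2},
\end{equation}
and the derivatives of the second formula at $z=1$. Here
$\Psi(z)=\psi(z)-\psi(1)+\frac1{2z}-\frac12$, with $\psi$ the digamma function.
For example,
\begin{align*}
U&=\tfrac12-\big(\tfrac34+\tfrac32\zeta_3\big)\eta+\dots,\\
V&=-\tfrac14-\tfrac12\zeta_2+\zeta_3
+\big(\tfrac38-\tfrac14\zeta_2-\tfrac12\zeta_3\big)\eta+\dots,\\
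Z&=1+4\zeta_2-4\zeta_3+\big(\tfrac32-4\zeta_2-10\zeta_3\big)\eta+\dots
\end{align*}

The $t$ integral in (\ref{Mn}) is done with the Cauchy transform of
$t\coth(\pi t)/(1+t^2)$, which is $z\Psi(z)/[\pi(z^2-1)]$. Closing the remaining
contour gives
\begin{equation}
M_1=2\sum_{m\ge1}\mathop{\rm Res}_{z=m}\ \pi\cot(\pi z)
\big(3H\Psi''+4H'\Psi'+H''\Psi\big),\qquad H=\frac{z^5}{(z^2-1)^3}.
\end{equation}
Write $H=\frac18H_3+\frac7{16}H_2+\frac12H_1$, with
$H_j=(z-1)^{-j}-(-z-1)^{-j}$. The sums of residues for $H_3$, $H_2$ and $H_1$ are
classical linear Euler sums, equal respectively to
\begin{equation*}
6+6\zeta_2-6\zeta_3+6\zeta_3^2+\zeta_6,\qquad
-3-4\zeta_2+2\zeta_3-8\zeta_2\zeta_3+10\zeta_5,\qquad
1+2\zeta_2+2\zeta_4 .
\end{equation*}
Hence
\begin{equation}
8M_1=-1+2\zeta_3+16\zeta_4+70\zeta_5-56\zeta_2\zeta_3+12\zeta_3^2+2\zeta_6 .
\end{equation}

Through order $\eta^3$, $G_a$ cancels exactly the terms in $G_b+G_c+G_d$ that
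contain powers of $\pi^2$. The remaining terms are
\begin{align*}
G_b\to{}&-\tfrac14-6\zeta_3-70\zeta_5-\big(\tfrac{11}8+35\zeta_5\big)\eta
+\big(\tfrac{157}{32}+\tfrac{65}4\zeta_5\big)\eta^2\\
&-\big(\tfrac{615}{64}+\tfrac{575}8\zeta_5+\tfrac{175}8\zeta_7\big)\eta^3,\\
G_c+G_d\to{}&\tfrac14+70\zeta_5+\big(\tfrac{17}8+35\zeta_5\big)\eta
-\big(\tfrac{145}{32}+\tfrac{35}4\zeta_5\big)\eta^2\\
&+\big(\tfrac{385}{64}-\tfrac{25}2\zeta_3-36\zeta_3^2-\tfrac{185}8\zeta_5\big)\eta^3 .
\end{align*}
Adding $6\zeta_3$ gives the series for $G_4$ in (\ref{series}).

\begin{thebibliography}{99}
\bibitem{BMN} D.~Berenstein, J.~Maldacena and H.~Nastase, hep-th/0202021.
\bibitem{CMS} C.~G.~Callan, T.~McLoughlin and I.~Swanson, ``Holography beyond the
Penrose limit,'' hep-th/0404007.
\bibitem{Callan} C.~G.~Callan, H.~K.~Lee, T.~McLoughlin, J.~H.~Schwarz, I.~Swanson
and X.~Wu, hep-th/0307032.
\bibitem{AFS} G.~Arutyunov, S.~Frolov and M.~Staudacher, hep-th/0406256.
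\bibitem{BT} N.~Beisert and A.~A.~Tseytlin, hep-th/0509084.
\bibitem{HL} R.~Hern\'andez and E.~L\'opez, hep-th/0603204.
\bibitem{BHL} N.~Beisert, R.~Hern\'andez and E.~L\'opez, hep-th/0609044.
\bibitem{BES} N.~Beisert, B.~Eden and M.~Staudacher, hep-th/0610251.
\bibitem{MTT} J.~A.~Minahan, A.~Tirziu and A.~A.~Tseytlin, hep-th/0510080.
\bibitem{GV} N.~Gromov and S.~Valatka, ``Deeper look into short strings,''
arXiv:1109.6305.
\bibitem{Basso} B.~Basso, arXiv:1109.3154.
\bibitem{GLSV} N.~Gromov, F.~Levkovich-Maslyuk, G.~Sizov and S.~Valatka,
arXiv:1402.0871.
\bibitem{EGR} S.~Ekhammar, N.~Gromov and P.~Ryan, ``New approach to strongly coupled
${\cal N}=4$ SYM via integrability,'' arXiv:2406.02698.
\bibitem{Drukker} N.~Drukker, ``The spectrum of strings on $AdS_5\times S^5$,''
arXiv:2612.45004.
\bibitem{QSC1} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, arXiv:1305.1939.
\bibitem{QSC2} N.~Gromov, V.~Kazakov, S.~Leurent and D.~Volin, arXiv:1405.4857.
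\bibitem{Gromov} N.~Gromov, ``Y-system and quasi-classical strings,''
arXiv:0910.3608.
\bibitem{Beisert} N.~Beisert, hep-th/0211032.
\bibitem{GVi} N.~Gromov and P.~Vieira, hep-th/0703266.
\bibitem{BKS} N.~Beisert, C.~Kristjansen and M.~Staudacher, hep-th/0303060.
\bibitem{FPZ} S.~Frolov, J.~Plefka and M.~Zamaklar, hep-th/0603008.
\bibitem{BecT} M.~Beccaria and A.~A.~Tseytlin, arXiv:1205.3656.
\end{thebibliography}

\end{document}
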